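\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\DeclareMathOperator{\tc}{tc}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[The minimum-degree threshold for monochromatic covers]
{The minimum-degree threshold for covering $r$-edge-coloured graphs by monochromatic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimum degree needed to cover every large $r$-edge-coloured
$n$-vertex graph by $r$ monochromatic components is $(1-(1+o(1))2^{-r})n$, where
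$o(1)\to0$ as $r\to\infty$. This settles a problem of Bal and DeBiasio
asymptotically. We obtain the same threshold for covering spanning subgraphs of
$K_{n,n}$ by $2r-1$ monochromatic components. Our examples are built from a
counterexample to Keller's cube-tiling conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A central question on edge-coloured graphs asks how many monochromatic connected
pieces are needed to cover all the vertices. For a graph $G$ and a positive
integer $r$, write $\tc_r(G)$ for the smallest number of monochromatic components
that suffices to cover $V(G)$ in every $r$-edge-colouring of $G$. The components
through a single vertex show that $\tc_r(K_n)\le r$. The intersecting case of
Ryser's conjecture predicted that $r-1$ components suffice, but counterexamples
were recently announced~\cite{openai}.

Bal and DeBiasio~\cite{bal} asked which minimum degree guarantees the bound
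$\tc_r(G)\le r$. Let $\varepsilon_r$ be the supremum of those $\varepsilon$ for
which every sufficiently large $n$-vertex graph $G$ with
$\delta(G)\ge(1-\varepsilon)n$ satisfies $\tc_r(G)\le r$. They made a conjecture
implying that $\varepsilon_r=1/(r+1)$, and Gir\~ao, Letzter, and
Sahasrabudhe~\cite{girao} confirmed this value for $r=2$. Buci\'c, Kor\'andi, and
Sudakov~\cite{bks} proved that every $r$-edge-coloured $n$-vertex graph with
$\delta(G)\ge(1-2^{-r})n$ can be covered by components of \emph{distinct} colours.
This is best possible for distinct colours, but the example from~\cite{bal} that
shows it can be covered by just two components of the same colour. More recently,
Di Braccio and Patel~\cite{dbp} disproved the conjecture of Bal and DeBiasio. The
results of~\cite{bks} and~\cite{dbp} give
\[
2^{-r}\le\varepsilon_r\le e^{-cr}
\]
for an absolute constant $c>0$.

Our main result shows that $\varepsilon_r=(1+o(1))2^{-r}$. Asymptotically, nothing
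is gained by allowing colours to repeat.

\begin{theorem}\label{thm:main}
Let $r$ be sufficiently large, and let $n$ be sufficiently large in terms of $r$.
There is an $n$-vertex graph $H$ with
\[
\delta(H)\ge\left(1-\frac{1+\exp(-r^{1/9})}{2^r}\right)n
\qquad\text{and}\qquad \tc_r(H)\ge r+1.
\]
Consequently, $2^{-r}\le\varepsilon_r\le(1+\exp(-r^{1/9}))2^{-r}$.
\end{theorem}

For complete bipartite graphs, the components through the two ends of an edge give
$\tc_r(K_{n,n})\le2r-1$, and Gy\'arf\'as and Lehel conjectured the bound $2r-2$;
see~\cite{chen}. Fern\'andez, Pavez-Sign\'e, and Stein~\cite{fps} proposed a
minimum-degree version of this problem and treated two colours. Bispo,
Kontogeorgiou, Lage, Mota, and Skarmeta~\cite{bispo} then showed that
$\lfloor(2n+1)/3\rfloor$ is the exact minimum degree that forces $\tc_2(G)\le3$ for
spanning subgraphs $G$ of $K_{n,n}$.

With $r$ colours, the right target is $2r-1$ components, as the following extension
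of an example in~\cite{bispo} shows. Choose vertices $x_1,\dots,x_r$ on one side of
$K_{n,n}$ and $y_1,\dots,y_{r-1}$ on the other, and delete the edges between them.
Give colour $c$ to the edges at $x_c$ and at $y_c$, and colour $r$ to all other
edges. The minimum degree is at least $n-r$, and no monochromatic component
contains two of the $2r-1$ chosen vertices. We determine the threshold for $2r-1$
components asymptotically.

\begin{theorem}\label{thm:bip}
Let $r$ and $n$ be positive integers. If $G$ is a spanning subgraph of $K_{n,n}$
with $\delta(G)>(1-2^{-r})n$, then $\tc_r(G)\le2r-1$. Moreover, if $r$ is
sufficiently large and $n$ is sufficiently large in terms of $r$, then there is a
spanning subgraph $H$ of $K_{n,n}$ with
\[
\delta(H)\ge\left(1-\frac{1+r^{-1/9}}{2^r}\right)n
\qquad\text{and}\qquad \tc_r(H)\ge2r.
\]
\end{theorem}

Our constructions use the cube tilings with which Lagarias and Shor~\cite{ls}
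disproved Keller's conjecture. They require $r$ to be very large, and we have not
optimised the error terms. We leave open whether $\varepsilon_r$ is exactly
$2^{-r}$ for large $r$.

\section{Lower-bound construction}\label{sec:lower}

We use the standard translation to $r$-partite hypergraphs (see~\cite{bks,dbp}),
phrased in terms of words. A \emph{column} is a finite set of \emph{symbols}, and
different columns are disjoint. A \emph{partial word} is a set of symbols with at
most one in each column. A \emph{word} has exactly one symbol in each column.

For a family $\cT$ of partial words, let $\cF(\cT)$ be the family of all partial
words that are disjoint from at most one member of $\cT$. As usual, $\tau(\cF)$ is
the least size of a set of symbols meeting every member of $\cF$. Both examples
come from the next lemma.

\begin{lemma}\label{lem:words}
For every sufficiently large $r$, each of the following exists on a suitable
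system of $r$ columns.
\begin{enumerate}[(i)]
\item\label{it:graph} A family $\cT$ of words such that
\[
|\cT|\ge\bigl(1-\tfrac12\exp(-r^{1/9})\bigr)2^r,\qquad
\cT\subseteq\cF(\cT),\qquad \tau(\cF(\cT))\ge r+1.
\]
\item\label{it:bip} A family $\cT$ of partial words, each with $r-1$ symbols, such that
\[
|\cT|\ge\bigl(1-\tfrac12r^{-1/9}\bigr)2^r,\qquad \tau(\cF(\cT))\ge r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the second part of Theorem~\ref{thm:bip}]
We label vertices by non-empty partial words. Two vertices are joined if their
labels share a symbol and, in the bipartite case, they lie on opposite sides. The
colour of the edge is the column of one shared symbol. All labels in a
monochromatic component then have a symbol in common. Hence a cover by $s$
components gives a set of at most $s$ symbols that meets every label.

For Theorem~\ref{thm:main}, take $\cT$ from
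Lemma~\ref{lem:words}~\ref{it:graph} and put $\cF:=\cF(\cT)$. The members of $\cF$
are non-empty, and $|\cF|$ depends only on $r$. Use each member of $\cF$ as the
label of one vertex, and label the other $n-|\cF|$ vertices by members of $\cT$, as
evenly as possible. Every label lies in $\cF$, so the resulting graph $H$ satisfies
\begin{equation}\label{eq:degree}
\delta(H)\ge n-n/|\cT|-O_r(1).
\end{equation}
Also, $\tc_r(H)\ge\tau(\cF)\ge r+1$.

For Theorem~\ref{thm:bip}, take $\cT$ from Lemma~\ref{lem:words}~\ref{it:bip} and
put $\cF:=\cF(\cT)$. Then add a new symbol $*_c$ to each column $c$. On the side
$X$, give $r$ vertices the labels $\{*_1\},\dots,\{*_r\}$. Label the other vertices
of $X$ as evenly as possible by members of $\cT$, each completed with the new
symbol of its missing column. On the side $Y$, use each member of $\cF$ once, and
give all other vertices the label $\{*_1,\dots,*_r\}$. These last vertices are
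adjacent to all of $X$, so~\eqref{eq:degree} holds again. A set meeting every label
contains the $r$ new symbols and at least $\tau(\cF)\ge r$ old ones. Thus
$\tc_r(H)\ge2r$.

Since $(1-\eta/2)^{-1}<1+\eta$ for $0<\eta<1$, inequality~\eqref{eq:degree} gives
the stated minimum degrees when $n$ is large.
\end{proof}

\subsection{Overview of the proof}

The family of all binary words has the size required in
Lemma~\ref{lem:words}~\ref{it:graph}, and each of its members is disjoint only from
its complement. However, the two symbols of one column already meet all its
members. Covers that use a column twice are the real difficulty. We start from a
family of $2^r$ words that encodes a cube tiling, for which covers with one symbol
in each column are easy to exclude (Fact~\ref{fact:tiling}). We then delete a tiny
proportion of atypical words. Many short partial words meet all the words that
remain, and a cover must meet each of them.

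Most columns are divided into blocks of four, and the blocks form two halves. Each
block is filled from one of two tilings that share four special words. Because of
this overlap, the choice of tiling may depend on where the special words occur. We
use these choices to record, in both halves, how often each special word occurs and
the sum of its positions. A counterexample to Keller's conjecture lets us also
attach tags to the symbols, so that changing a single parity changes some tag.

A sufficiently small cover determines one value of all the recorded information in
each half (Claims~\ref{cl:window} and~\ref{cl:group}). We can therefore use one
half to exclude all words with different information, and count exactly in the
other half. The counts force the cover to have four symbols in every block
(Claims~\ref{cl:count} and~\ref{cl:special}). The tags then force these symbols
into different columns (Claim~\ref{cl:double}).

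\subsection{Structuring the construction}

From now on, the symbols of each column come in complementary pairs $\{s,\bar s\}$.
For a partial word $t$, put $\bar t:=\{\bar s:s\in t\}$, and for a family $K$, put
$\overline K:=\{\bar t:t\in K\}$. Two words $t$ and $t'$ \emph{clash} if
$\bar t\cap t'\ne\emptyset$. A \emph{tiling} on $d$ columns is a family of $2^d$
pairwise clashing words. This is the combinatorial model of cube tilings due to
Corr\'adi and Szab\'o~\cite{cs}, and the following fact is standard.

\begin{fact}\label{fact:tiling}
Let $K$ be a tiling. For every $t\in K$, the word $\bar t$ meets all members of $K$
except $t$. For every word $W$, there is $t\in K$ with $\bar t\cap W=\emptyset$.
\end{fact}

\begin{proof}
The first statement follows from the definition. For the second, form a set $Z$ by
choosing one symbol from each complementary pair, uniformly and independently. The
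$2^d$ events $t\subseteq Z$, for $t\in K$, are disjoint and have probability
$2^{-d}$. Hence every possible $Z$ contains a member of $K$. Take $Z\supseteq W$
and $t\in K$ with $t\subseteq Z$. Then $\bar t\cap Z=\emptyset$.
\end{proof}

We need two results of Lagarias and Shor~\cite[Table~2 and the proof of
Theorem~A]{ls}. In both, each column is a copy of $\mathbb Z_4$ and $\bar s=s+2$.
Define
\begin{align*}
E&:=\{e_1,e_2,e_3,e_4\},\quad\text{where } e_1=0211,\ e_2=1132,\ e_3=2303,\ e_4=3020,\\
A_0&:=\{0000,0012,0213,0230,0332,1020,2100,2112,2220,2301,2322,3132\},\\
A_1&:=\{0303,1011,1113,1130,1323,1331,2211,3001,3022,3103,3223,3231\}.
\end{align*}
These sets are called $S_2$, $S_0$ and $S_0'$ in~\cite{ls}, where they are derived
from an example in~\cite{cs}.

\begin{theorem}[Lagarias and Shor]\label{thm:ls}
The families $Q_0:=E\cup A_0$ and $Q_1:=E\cup A_1$ are tilings. Moreover, there is
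a tiling in $\mathbb Z_4^{10}$ in which any two words differ in at least two
columns.
\end{theorem}

We call the words $R_v:=\bar e_v$ the \emph{rows}, with indices taken modulo $4$.
Explicitly, they are $2033$, $3310$, $0121$ and $1202$.

\begin{fact}\label{fact:rows}
The following statements hold.
\begin{enumerate}[(i)]
\item The four rows partition the sixteen symbols.
\item The word $e_v$ is disjoint from $R_v$, has two symbols in $R_{v+2}$, and has
one symbol in each of the other two rows.
\item Every word of $A_0\cup A_1$ has exactly one symbol in each row.
\item\label{it:distinct} The tilings $Q_0$, $Q_1$, $\overline{Q_0}$ and
$\overline{Q_1}$ are distinct.
\end{enumerate}
\end{fact}

\begin{proof}
Items (i) and (ii) are checked by inspection. A word of $A_0\cup A_1$ clashes with
every $e_v$, so it meets all four rows, which gives (iii). For (iv), note that
$Q_0\ne Q_1$. Both complemented tilings contain $R_1$, which lies in neither $Q_0$
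nor $Q_1$ by (ii) and (iii).
\end{proof}

The next proposition provides the tags. Its proof iterates the block substitution
of~\cite{ls}. Throughout this section, put $m:=10^{32}$.

\begin{proposition}\label{prop:tags}
There are maps $u_1,\dots,u_m\colon(\mathbb F_2^{32})^m\to\{0,1\}^{32}$ such that
the following hold for all distinct $z=(z_1,\dots,z_m)$ and $z'=(z'_1,\dots,z'_m)$.
\begin{enumerate}[(i)]
\item\label{it:agree} There is $i$ with $z_i\ne z'_i$ and $u_i(z)=u_i(z')$.
\item\label{it:detect} Suppose that, for some $l\in[32]$, exactly one index $i$
satisfies $z_i(l)\ne z'_i(l)$. Then $u_{i'}(z)\ne u_{i'}(z')$ for some $i'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write each word of the ten-dimensional tiling in Theorem~\ref{thm:ls} as $2y+g$,
with $y,g\in\{0,1\}^{10}$. Two words $2y+g$ and $2y'+g'$ clash precisely when
$y_j\ne y'_j$ and $g_j=g'_j$ for some $j$. Hence each $y$ occurs exactly once, and
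we may write $g=g(y)$. The map $g$ has two properties.
\begin{enumerate}[(a)]
\item If $y\ne y'$, then $y_j\ne y'_j$ and $g(y)_j=g(y')_j$ for some $j$.
\item If $y$ and $y'$ differ in exactly one coordinate, then $g(y)\ne g(y')$.
\end{enumerate}

Identify $[m]$ with the set of strings $[10]^{32}$. For $l\in[32]$ and
$\alpha\in[10]^{l-1}$, define $y^\alpha(z)\in\{0,1\}^{10}$ by
\[
y^\alpha(z)_j:=\sum_{i\text{ begins with }\alpha j}z_i(l)\pmod 2.
\]
For $i=i_1\cdots i_{32}$, let the $l$th bit of $u_i(z)$ be
$g\bigl(y^{i_1\cdots i_{l-1}}(z)\bigr)_{i_l}$.

To prove (i), we choose $i_1,i_2,\dots$ in turn. Suppose that $z$ and $z'$ differ
at some index beginning with $\alpha=i_1\cdots i_{l-1}$. If
$y^\alpha(z)\ne y^\alpha(z')$, let $i_l$ be a coordinate given by (a). Otherwise,
choose any $i_l$ such that $z$ and $z'$ differ at an index beginning with
$\alpha i_l$. In both cases, $z$ and $z'$ differ at an index beginning with
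$\alpha i_l$, and $g(y^\alpha(z))_{i_l}=g(y^\alpha(z'))_{i_l}$. The final string
$i$ is as required.

For (ii), let $\alpha$ consist of the first $l-1$ entries of the exceptional index.
Then $y^\alpha(z)$ and $y^\alpha(z')$ differ in exactly one coordinate. By (b),
their images under $g$ differ in some coordinate $j$, and any $i'$ beginning with
$\alpha j$ works.
\end{proof}

We now arrange the $r$ columns. All asymptotic notation refers to $r\to\infty$;
recall that $m$ is an absolute constant. Put
\[
N:=\left\lfloor\frac{r-\frac13\left(\frac r{8m}\right)^{1/8}}{8m}\right\rfloor,
\qquad k:=r-8mN,\qquad b:=\lfloor N^{1/8}\rfloor,\qquad
\ell:=\left\lfloor\frac N{b^3}\right\rfloor.
\]
Then $b=\Theta(r^{1/8})$, $k=(1/3+o(1))b$ and $\ell\ge b^5$.

The first $k$ columns are the \emph{head columns}. Each has two complementary
symbols, $0$ and $1$. The other $8mN$ columns form the \emph{body}. Each of them is
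a copy of $\mathbb Z_4\times\{0,1\}^{32}$, and the second coordinate of a symbol is
its \emph{tag}. Complementation adds $2$ to the first coordinate and keeps the tag.
We divide the body as follows.
\begin{itemize}
\item There are $2m$ \emph{segments} $(i,h)$, where $i\in[m]$ and $h\in\{1,2\}$.
The $m$ segments with a given $h$ form \emph{half} $h$.
\item Each segment consists of $N$ \emph{blocks} of four columns, numbered
$1,\dots,N$. We identify the symbol sets of different blocks when convenient.
\item Each segment contains $b$ disjoint \emph{groups}, numbered $1,\dots,b$. Each
group consists of $b^2$ disjoint \emph{windows} of $\ell$ blocks. Fewer than $b^3$
blocks of the segment lie in no group.
\end{itemize}

For $\mu\in\{0,1\}$, enumerate $Q_\mu=\{q_{\mu,1},\dots,q_{\mu,16}\}$ so that
$q_{\mu,v}=e_v$ for $v\in[4]$. An \emph{array} $x$ assigns a value
$x_{i,h,j}\in[16]$ to block $j$ of segment $(i,h)$, for all $i$, $h$ and $j$. Write
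$x_i$ for its restriction to the segments $(i,1)$ and $(i,2)$. Given an array $x$
and a parameter $a\in\{0,1\}^k$, we define a word $t(a,x)$ on the body in three
steps.

\smallskip
\noindent\emph{Messages.}
The \emph{profile} of $x_i$ lists the size and the sum of the elements of each of
the eight sets $\{j:x_{i,h,j}=v\}$, where $h\in\{1,2\}$ and $v\in[4]$. A pair
consisting of a parameter and a profile is described by $k+O(\log N)\le b$ bits.
Fix an injective encoding of these pairs by strings in $\{0,1\}^b$. The
\emph{message} $M_i$ is the string that encodes $a$ and the profile of $x_i$.

\smallskip
\noindent\emph{Untagged words.}
In block $j$ of segment $(i,h)$, write the word $q_{\mu,x_{i,h,j}}$. Here $\mu$ is
the $\gamma$th bit of $M_i$ if the block lies in group $\gamma$, and $\mu=0$ if it
lies in no group.

\smallskip
\noindent\emph{Tags.}
Identify $[32]$ with the set of pairs $(h,s)$, where $h\in\{1,2\}$ and $s$ is one
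of the sixteen untagged symbols of a block. Let $z_i(h,s)$ be the parity of the
number of blocks of segment $(i,h)$ in which $s$ was written. This defines
$z\in(\mathbb F_2^{32})^m$. Give the tag $u_i(z)$ to every symbol written in the
segments $(i,1)$ and $(i,2)$.

\begin{proposition}\label{prop:body}
If $x\ne x'$, then $t(a,x)$ and $t(a,x')$ clash. Hence, for each $a$, the words
$t(a,x)$ form a tiling on the body.
\end{proposition}

\begin{proof}
Let $z$ and $z'$ be the parity vectors of the two words. There is $i$ with
$x_i\ne x'_i$ and $u_i(z)=u_i(z')$. This is clear if $z=z'$. Otherwise it follows
from Proposition~\ref{prop:tags}~\ref{it:agree}, since $z_i$ depends only on $a$
and $x_i$. It now suffices to find a clash between the untagged words in segment
$(i,1)$ or $(i,2)$.

Suppose that $x_i$ and $x'_i$ differ in a block where one of them has a value in
$[4]$. Since $E\subseteq Q_0\cap Q_1$, the two words written there are distinct
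members of a common tiling, so they clash. If there is no such block, then $x_i$
and $x'_i$ have the same profile and hence the same message. Any block in which
they differ again contains distinct members of a common tiling. Finally, there are
$16^{2mN}=2^{8mN}$ arrays.
\end{proof}

Denote this tiling by $K^+(a)$, and put $K^-(a):=\overline{K^+(a)}$. Define
\[
\theta:=\frac\ell{16}-\frac\ell{b^2}.
\]
An array is \emph{typical} if each value in $[16]$ occurs at least $\theta$ times
in each window. Let $T^+(a)$ consist of the words $t(a,x)$ with $x$ typical, and
put $T^-(a):=\overline{T^+(a)}$. By Hoeffding's inequality, the proportion of
arrays that are not typical is at most
$16\cdot2mb^3\exp(-2\ell/b^4)\le e^{-b}$. Therefore,
\begin{equation}\label{eq:size}
|T^+(a)|=|T^-(a)|\ge(1-e^{-b})2^{8mN}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:words}}

We treat both items together for as long as possible. Let $\cP$ be a non-empty
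family of partial words on the head columns, called \emph{heads}, each with exactly
$w$ symbols. Suppose that each head $p$ has a \emph{sign} $\sigma(p)\in\{+,-\}$ and
a parameter $a(p)\in\{0,1\}^k$, and that the pair $(\sigma(p),a(p))$ determines
$p$. Put
\begin{equation}\label{eq:T}
\cT:=\bigl\{p\cup t:\ p\in\cP,\ t\in T^{\sigma(p)}(a(p))\bigr\}.
\end{equation}
A member of $\cT$ determines its head and its array, so we may speak of its sign,
profiles, messages, parities and tags.

A set $C$ of symbols is \emph{blocking} if every partial word disjoint from $C$ is
disjoint from some member of $\cT$. Every set that meets all members of $\cF(\cT)$
is blocking. The main step is to describe the small blocking sets.

\begin{proposition}\label{prop:rigid}
If $C$ is blocking and $|C|\le w+8mN$, then $C$ is the union of a head and a word
on the body.
\end{proposition}

\begin{proof}
The proof has two parts.

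\medskip
\noindent\textbf{Part 1:} Fixing the sign, the tags and the messages.
\par\smallskip
A \emph{state} is a triple $\lambda=(\sigma,u,\mu)$ in
$\Lambda:=\{+,-\}\times\{0,1\}^{32}\times\{0,1\}$. Let $Q_\lambda$ be obtained from
$Q_\mu$ by giving every symbol the tag $u$, and complementing if $\sigma=-$. By
Fact~\ref{fact:rows}~\ref{it:distinct}, distinct states give distinct families of
sixteen words.

A word on a window is \emph{$\lambda$-typical} if its restriction to each block
lies in $Q_\lambda$, and each member of $Q_\lambda$ occurs in at least $\theta$
blocks. The state of a member of $\cT$ on group $\gamma$ of segment $(i,h)$
consists of its sign, its $i$th tag, and the $\gamma$th bit of its message $M_i$.
If this state is $\lambda$, then its restriction to each window of the group is
$\lambda$-typical.

We say that a window \emph{protects} $\lambda$ if every partial word on the window
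that is disjoint from $C$ is disjoint from some $\lambda$-typical word.

\begin{claim}\label{cl:window}
A window that protects a state contains at least $64\theta$ symbols of $C$. A
window that protects two distinct states contains at least $65\theta$.
\end{claim}

\begin{claimproof}
Suppose that the window protects $\lambda$, and let $C_j$ be the part of $C$ in its
$j$th block. Let $W$ be any word on a block. The partial word that equals
$W\setminus C_j$ in block $j$, for every $j$, is disjoint from $C$. Hence there is
a $\lambda$-typical word $(t_1,\dots,t_\ell)$, depending on $W$, with
$t_j\cap W\subseteq C_j$ for all $j$. Thus
\begin{equation}\label{eq:window}
\sum_j|C_j\cap W|\ \ge\ \sum_j|t_j\cap W|\ \ge\ \theta\sum_{q\in Q_\lambda}|q\cap W|.
\end{equation}
The four columns of a block have equal size, so its symbols can be partitioned into
words, one of which may be prescribed. Summing~\eqref{eq:window} over such a
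partition gives $\sum_j|C_j|\ge64\theta$.

Suppose that the window also protects $\lambda'\ne\lambda$. Choose the partition to
include a word $W\in Q_{\lambda'}\setminus Q_\lambda$. The argument above, applied
to $\lambda'$, shows that $W\subseteq C_j$ for at least $\theta$ indices $j$. For
each of them, the $\lambda$-typical word in~\eqref{eq:window} has
$|t_j\cap W|\le3<|C_j\cap W|$. The first inequality in~\eqref{eq:window} therefore
has slack at least $\theta$ for this $W$.
\end{claimproof}

We say that a group \emph{protects} $\lambda$ if fewer than $|\Lambda|$ of its
windows fail to protect $\lambda$.

\begin{claim}\label{cl:group}
Every group $\Gamma$ protects exactly one state. Moreover, there is a partial word
$f_\Gamma$ on $\Gamma$ that is disjoint from $C$ and meets every member of $\cT$
having any other state on $\Gamma$.
\end{claim}

\begin{claimproof}
To each state $\lambda$ not protected by $\Gamma$, assign a window of $\Gamma$ that
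does not protect $\lambda$. There are at least $|\Lambda|$ choices each time, so
these windows can be chosen distinct. On the window assigned to $\lambda$, take a
partial word that is disjoint from $C$ and meets all $\lambda$-typical words. Let
$f_\Gamma$ be the union of these partial words. It meets every member of $\cT$
whose state on $\Gamma$ is not protected. Since $C$ is blocking, $\Gamma$ protects
at least one state.

There are $2mb$ groups. If one of them protected two states, then
Claim~\ref{cl:window} would give
\begin{align*}
|C|&\ge2mb\,(b^2-|\Lambda|)\cdot64\theta+(b^2-2|\Lambda|)\,\theta\\
&=8mN-O\left(\frac N{b^2}\right)+(1+o(1))\frac N{16b}\ >\ 8mN+k.
\end{align*}
As $w\le k$, this is a contradiction.
\end{claimproof}

For $h\in\{1,2\}$, let $\cT_h$ consist of the members of $\cT$ that have the
protected state on every group of the \emph{other} half. A partial word avoiding
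that other half can be extended by all the partial words $f_\Gamma$ in it. Since
$C$ is blocking, we obtain the following property.
\begin{equation}\label{eq:test}
\parbox{0.82\textwidth}{Every partial word that is disjoint from $C$, and uses only
the head columns and half $h$, is disjoint from some member of $\cT_h$.}
\end{equation}
In particular, $\cT_h\ne\emptyset$. The states on one half determine the sign, all
$m$ tags and all $m$ messages. The messages in turn determine the parameter and the
profiles. Consequently,
\begin{equation}\label{eq:common}
\text{all members of $\cT_h$ have the same head, sign, tags and profiles.}
\end{equation}
Let $p_h$ be their common head. Applying~\eqref{eq:test} to single symbols shows
that $p_h\subseteq C$.

\medskip
\noindent\textbf{Part 2:} Determining $C$ in each block.
\par\smallskip
We use the following conventions when studying a segment $(i,h)$. If the common
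sign of $\cT_h$ is $-$, we rename every body symbol as its complement, so we may
assume that the sign is $+$. We suppress the common tag that the members of $\cT_h$
have in this segment. Thus $R_v$ and $e_v$ are understood to carry this tag, and
$C_j$ now denotes the set of symbols of $C$ in block $j$ that carry it.

For $t\in\cT_h$, let $t_j$ be its restriction to block $j$, and put
$J_v(t):=\{j:t_j=e_v\}$. By~\eqref{eq:common}, the size $n_v$ of $J_v(t)$ and the
sum of its elements do not depend on $t\in\cT_h$.

\begin{claim}\label{cl:count}
The part of $C$ in the head columns is $p_1$. Each segment $(i,h)$ contains exactly
$4N$ symbols of $C$, all carrying the common tag. Moreover, for each $v\in[4]$
there is $t^v\in\cT_h$ such that, in this segment,
\begin{equation}\label{eq:rows}
C_j\cap R_v=t^v_j\cap R_v\qquad\text{for all }j\in[N].
\end{equation}
\end{claim}

\begin{claimproof}
Apply~\eqref{eq:test} to the partial word that equals $R_v\setminus C_j$ in each
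block $j$ of the segment. We obtain $t^v\in\cT_h$ with
$t^v_j\cap R_v\subseteq C_j\cap R_v$ for all $j$. By Fact~\ref{fact:rows},
\[
\sum_j|C_j|\ \ge\ \sum_{v=1}^4\sum_j|t^v_j\cap R_v|
=\sum_{v=1}^4(N-n_v+n_{v+2})=4N.
\]
This holds in each of the $2m$ segments, and $C$ also contains the $w$ symbols of
$p_1$. Since $|C|\le w+8mN$, equality holds throughout and $C$ has no further
symbols.
\end{claimproof}

In a given segment, put $J_v:=\{j:e_v\subseteq C_j\}$. Call block $j$
\emph{ordinary} if $j\notin J_1\cup\dots\cup J_4$.

\begin{claim}\label{cl:special}
In each segment, $|J_v|=n_v$ and $C_j=e_v$ for all $j\in J_v$. If block $j$ is
ordinary, then $C_j$ has exactly one symbol in each row.
\end{claim}

\begin{claimproof}
If $j\in J_v$, then $|C_j\cap R_{v+2}|\ge2$. By~\eqref{eq:rows} and
Fact~\ref{fact:rows}, this forces $t^{v+2}_j=e_v$. Hence $|J_v|\le n_v$.

Let $f$ be the partial word that equals $e_v\setminus C_j$ in each block $j$ of the
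segment. By~\eqref{eq:test}, some $t\in\cT_h$ is disjoint from $f$. Then
$J_v(t)\subseteq J_v$, so $J_v(t)=J_v$ and $|J_v|=n_v$.

We next show that $J_v(t^v)\subseteq J_v$. Suppose that
$j_0\in J_v(t^v)\setminus J_v$. By~\eqref{eq:rows}, we have
$C_{j_0}\cap R_v=\emptyset$. We may therefore replace the part of $f$ in block
$j_0$ by $R_v$ and apply~\eqref{eq:test} again. Since $e_v$ is the only word of
$Q_0\cup Q_1$ disjoint from $R_v$, we obtain $t'\in\cT_h$ with
\[
j_0\in J_v(t')\subseteq J_v(t)\cup\{j_0\}.
\]
The sets $J_v(t)$ and $J_v(t')$ have the same size, so the second arises from the
first by replacing one element with $j_0$. Their sums are then different,
contradicting~\eqref{eq:common}.

It follows that $t^v_j\ne e_v$ for every ordinary block $j$ and every $v$.
By~\eqref{eq:rows}, the set $C_j$ then meets all four rows. Thus $|C_j|\ge4$ in
every block, ordinary or not. By Claim~\ref{cl:count}, equality holds in every
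block, and the claim follows.
\end{claimproof}

\begin{claim}\label{cl:double}
No body column contains two symbols of $C$.
\end{claim}

\begin{claimproof}
Suppose that $C$ contains two symbols $s$ and $s'$ in the same column of block
$j_0$ of segment $(i_0,h)$. This block is ordinary by Claim~\ref{cl:special}. We
regard $s$ and $s'$ as untagged symbols, and let $R$ and $R'$ be the rows containing
them. Define a partial word $f$ on the whole of half $h$ as follows. In block $j$
of each segment, using the tag of that segment, let $f$ equal
\[
\begin{cases}
R_v, & \text{if } j\in J_v,\\
R\setminus\{s\}, & \text{if block $j$ is ordinary and } s\in C_j,\\
\{s\}, & \text{if block $j$ is ordinary and } s\notin C_j.
\end{cases}
\]
Let $f'$ be obtained from $f$ by using $R'\setminus\{s'\}$ instead in block $j_0$
of segment $(i_0,h)$. By Claim~\ref{cl:special}, both $f$ and $f'$ are disjoint
from $C$. By~\eqref{eq:test}, there are $t,t'\in\cT_h$ with $t\cap f=\emptyset$ and
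$t'\cap f'=\emptyset$.

Consider any segment of half $h$. For $j\in J_v$, the word $t_j$ is disjoint from
$R_v$, so $t_j=e_v=C_j$. Since $|J_v|=n_v$, these are all the occurrences of $e_v$
in this segment of $t$. Hence $t_j\in A_0\cup A_1$ in every ordinary block, and so
$t_j$ meets every row there. The definition of $f$ now gives
\[
s\in t_j\quad\text{if and only if}\quad s\in C_j
\]
in every block of half $h$. The same reasoning applies to $t'$, except in block
$j_0$ of segment $(i_0,h)$. There $t'$ must contain $s'$, so it does not contain
$s$.

Thus the parities $z_i(h,s)$ of $t$ and $t'$ differ for $i=i_0$ and for no other
$i$. By Proposition~\ref{prop:tags}~\ref{it:detect}, some tag of $t$ differs from
the corresponding tag of $t'$. This contradicts~\eqref{eq:common}.
\end{claimproof}

By Claims~\ref{cl:count} and~\ref{cl:double}, the set $C$ consists of $p_1$ and one
symbol in each body column.
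\end{proof}

It remains to choose the heads.

\begin{proof}[Proof of Lemma~\ref{lem:words}]
Suppose that for every head $p$ there is a word $p^*$ on the head columns that is
disjoint from $p$ and meets all other heads. Let $\cT$ be as in~\eqref{eq:T}. For
$t\in K^{\sigma(p)}(a(p))$, Fact~\ref{fact:tiling} shows that $p^*\cup\bar t$ meets
every member of $\cT$ other than $p\cup t$. Therefore,
\begin{equation}\label{eq:dual}
p^*\cup\bar t\in\cF(\cT)\qquad\text{for all }p\in\cP\text{ and }t\in K^{\sigma(p)}(a(p)).
\end{equation}
We claim that
\begin{equation}\label{eq:tau}
\tau(\cF(\cT))\ge w+8mN+1.
\end{equation}
Indeed, suppose that a set $C$ of at most $w+8mN$ symbols meets all members of
$\cF(\cT)$. Then $C$ is blocking, so Proposition~\ref{prop:rigid} gives $C=p\cup W$
for a head $p$ and a word $W$ on the body. By Fact~\ref{fact:tiling}, there is
$t\in K^{\sigma(p)}(a(p))$ with $\bar t\cap W=\emptyset$. Now $p^*\cup\bar t$ is
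disjoint from $C$, contradicting~\eqref{eq:dual}.

For item~\ref{it:graph}, let $\cP:=\{0,1\}^k$ and $p^*:=\bar p$, so that $w=k$. Put
\[
(\sigma(p),a(p)):=
\begin{cases}
(+,p), & \text{if $p$ begins with }0,\\
(-,\bar p), & \text{if $p$ begins with }1.
\end{cases}
\]
Then $\cT$ is closed under complementation, so~\eqref{eq:dual} gives
$\cT\subseteq\cF(\cT)$. By~\eqref{eq:tau}, we have $\tau(\cF(\cT))\ge r+1$.
By~\eqref{eq:size}, we have $|\cT|\ge(1-e^{-b})2^r$, which suffices because
$b=\Theta(r^{1/8})$.

For item~\ref{it:bip}, choose $k'$ with $k/2\le k'\le k$ such that $k'+1$ is a
power of two. Let $D\subseteq\{0,1\}^k$ consist of the words whose first $k'$
coordinates lie in the Hamming code of length $k'$. Then $|D|=2^k/(k'+1)$, and
every $a\notin D$ differs in exactly one column from some member of $D$. Let $p_a$
be obtained from $a$ by deleting its symbol in that column. The only word outside
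$D$ that contains $p_a$ is $a$. Hence the partial words $p_a$ are distinct, and
$\bar a$ is disjoint from $p_a$ but meets $p_{a'}$ for every other $a'\notin D$.

Let $\cP:=\{p_a:a\notin D\}$, give $p_a$ the sign $+$ and the parameter $a$, and
put $p_a^*:=\bar a$. Now $w=k-1$, so every member of $\cT$ has $r-1$ symbols,
and~\eqref{eq:tau} gives $\tau(\cF(\cT))\ge r$. Finally,
\[
|\cT|\ge(1-2/k)(1-e^{-b})2^r=\bigl(1-O(r^{-1/8})\bigr)2^r.\qedhere
\]
\end{proof}

\section{Covering with \texorpdfstring{$2r-1$}{2r-1} monochromatic components}

Only the first part of Theorem~\ref{thm:bip} is left. If $G$ is a spanning subgraph
of $K_{n,n}$ with $\delta(G)>(1-2^{-r})n$, then any $2^r$ vertices on one side have
a common neighbour. It is therefore enough to prove the next lemma. Its proof
adapts the approach of~\cite{bks}, with a dimension count in place of the set-pair
inequality of Alon~\cite{alon}.

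\begin{lemma}\label{lem:upper}
Let $G=(X,Y;E)$ be a bipartite graph with non-empty sides in which every set of at
most $2^r$ vertices on the same side has a common neighbour. Then
$\tc_r(G)\le2r-1$.
\end{lemma}

\begin{proof}
Fix an $r$-edge-colouring, and name the monochromatic components by distinct real
numbers. For a vertex $v$, let $\pi_c(v)$ be the name of its component in colour
$c$, and put $\pi(v):=(\pi_1(v),\dots,\pi_r(v))$. Define
\[
P_v(\xi_1,\dots,\xi_r):=\prod_{c=1}^r\bigl(\xi_c-\pi_c(v)\bigr).
\]
Then $P_v(\pi(v'))=0$ if and only if $v$ and $v'$ lie in a common monochromatic
component. In particular, this holds when they are adjacent.

Choose $x_1,\dots,x_d\in X$ whose polynomials form a basis of the space $U$ spanned
by $\{P_x:x\in X\}$. These polynomials are multilinear, so $d\le2^r$, and
$x_1,\dots,x_d$ have a common neighbour. For any such neighbour $y$, every
polynomial in $U$ vanishes at $\pi(y)$. Hence the $r$ components through $y$ cover
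$X$. It also follows that $U$ does not contain the constant polynomial $1$, so
$d\le2^r-1$.

By symmetry, there is $x\in X$ such that the $r$ components through $x$ cover $Y$.
Let $y$ be a common neighbour of $x,x_1,\dots,x_d$. The components through $x$ or
$y$ cover $V(G)$. One of them contains the edge $xy$ and passes through both
vertices, so there are at most $2r-1$ of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon, An extremal problem for sets with applications to graph theory,
\emph{J. Combin. Theory Ser. A} 40 (1985), 82--89.

\bibitem{bal}
D.~Bal and L.~DeBiasio, Partitioning random graphs into monochromatic components,
\emph{Electron. J. Combin.} 24 (2017), P1.18.

\bibitem{bispo}
C.~Bispo, G.~Kontogeorgiou, M.~Lage, G.~O.~Mota, and B.~Skarmeta, Monochromatic
components in dense $2$-edge-coloured balanced bipartite graphs, arXiv:2608.17300
(2026).

\bibitem{bks}
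M.~Buci\'c, D.~Kor\'andi, and B.~Sudakov, Covering graphs by monochromatic trees
and Helly-type results for hypergraphs, \emph{Combinatorica} 41 (2021), 319--352.

\bibitem{chen}
G.~Chen, S.~Fujita, A.~Gy\'arf\'as, J.~Lehel, and \'A.~T\'oth, Around a biclique
cover conjecture, arXiv:1212.6861 (2012).

\bibitem{cs}
K.~Corr\'adi and S.~Szab\'o, A combinatorial approach for Keller's conjecture,
\emph{Period. Math. Hungar.} 21 (1990).

\bibitem{dbp}
F.~Di Braccio and V.~Patel, Monochromatic cycle partitions of $r$-edge-coloured
graphs with high minimum degree, arXiv:2601.22117 (2026).

\bibitem{fps}
C.~Fern\'andez, M.~Pavez-Sign\'e, and M.~Stein, Monochromatic partitions in
$2$-edge-coloured bipartite graphs, arXiv:2403.12587 (2024).

\bibitem{girao}
A.~Gir\~ao, S.~Letzter, and J.~Sahasrabudhe, Partitioning a graph into
monochromatic connected subgraphs, \emph{J. Graph Theory} 91 (2019), 353--364.

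\bibitem{ls}
J.~C.~Lagarias and P.~W.~Shor, Keller's cube-tiling conjecture is false in high
dimensions, \emph{Bull. Amer. Math. Soc. (N.S.)} 27 (1992), 279--283.

\bibitem{openai}
OpenAI, A counterexample to Ryser's covering conjecture, preprint (2026),
\url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
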